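\documentclass[12pt]{article}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\proof{{\sc Proof. }}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\Im{\mathop{\rm Im}}
\def\Re{\mathop{\rm Re}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\Sc{{\cal S}}
\def\Box{\square}

\title{Rectification of circles and a quaternionic identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small Suppose that a local diffeomorphism of 4-dimensional space straightens
sufficiently many circles through 0 in general position. By a theorem of
Timorin, these circles are the images of lines under a quaternionic fractional
transformation. We give a short proof that stays over the reals. The complex
geometry of the original argument is replaced by one identity between
quaternions.}

\section*{Introduction}

Straight lines are counted among circles. We identify the Euclidean space
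$\R^4$ with the quaternions $\H$ by an arbitrary linear isometry. Thus
$(u,v)=\Re(u\bar v)$ and $2(u,v)=\bar uv+\bar vu$. We write $\Im u=u-\Re u$.

A {\em simple bundle of circles} is a set of circles through 0 with distinct
tangent lines at 0. It is {\em rectifiable} if some germ of diffeomorphism at 0
maps all these circles into lines. Smoothness of class $C^4$ will be enough.

A rectifiable bundle with sufficiently many circles in general position has a
second common point in dimension 2 (A. G. Khovanskii \cite{Kh}) and in
dimension 3 (F. A. Izadi \cite{Iz}). V. Timorin \cite[Theorems 5.1 and 5.3]{T1}
found a different answer in dimension 4. There the bundle is obtained from its
tangent lines by one of the quaternionic fractional transformations
$$x\mapsto(1-A(x))^{-1}x,\qquad x\mapsto x(1-A(x))^{-1},$$
where $A$ is linear over the reals. This result is the starting point for the
classification of maps taking all lines to circles in dimension 4 \cite{T3}.

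The proof in \cite{T1} has two parts. The first part shows that
$(x,\Phi_2)$ and $|\Phi_2|^2$ vanish on the complex cone $(x,x)=0$, where
$\Phi_2$ is the quadratic term of the map taking lines to the given circles.
For analytic maps taking all lines through 0 to circles, there is another
proof of this, based on complex circles \cite{T2}. The second part produces
the alternative between left and right. It uses the Segre embedding to show
that $\Phi_2$ preserves one of the two families of planes in the cone. These
families are then matched with the two connected components of the space of
quaternionic structures.

In this paper, the second part is replaced by the identity
$$2(\bar xy,c)\,y\bar x=|y|^2\,xc\bar x+2(x,y)\,y\bar c\bar x-|x|^2\,y\bar c\bar y,$$
which is checked in two lines. The first part becomes shorter too, because we
write the equation of a circle in quaternions and assume that the left
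alternative fails. Both divisibility conditions then follow by cancelling a
factor. We need no complexification, no geometry of quadrics and no theory of
complex or quaternionic structures. From commutative algebra we use only that
$|x|^2$ is a prime real polynomial. The proof also gives an explicit meaning
to ``sufficiently many''.

Several ideas are borrowed. Comparing Taylor coefficients up to order 4 and
testing divisibility by $|x|^2$ is the method of Khovanskii and Izadi. The two
divisibility conditions, the use of the cubic term to reach the second of
them, and the statement of Lemma \ref{jet} are due to Timorin. It is well
known that the equations $y\bar x=0$ and $\bar xy=0$ describe the two rulings
of the null quadric (see e.g. \cite{SS} for split quaternions). The identity
above is an algebraic form of this fact. None of these results is assumed
below.

Section 1 derives two polynomial relations from the equation of a circle.
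Section 2 contains two lemmas on divisibility. The theorem is proved in
Section 3.

\section{Circles through the origin}

\begin{lemma}
\label{circle}
Let $S$ be a circle through 0 with a tangent vector $x\ne 0$ at 0. There is an
imaginary quaternion $a$ such that
$$S=\{p\in\H\ |\ \Im(p\bar x)=|p|^2a\}.$$
The points $(1-ta)^{-1}tx$, $t\in\R$, lie on $S$.
\end{lemma}

\proof The inversion $p\mapsto p/|p|^2$ turns $S$ into a line parallel to $x$.
Right multiplication by $\bar x$ makes this line parallel to the real axis,
so that it consists of all quaternions with some fixed imaginary part $a$.
This gives the equation. If $p=(1-ta)^{-1}tx$ and $t\ne 0$, then
$p\bar x/|p|^2=\bar p^{-1}\bar x=t^{-1}+a$, so $p\in S$. $\Box$

Call a bundle {\em ample} if no nonzero real homogeneous polynomial of degree
7 vanishes on all its tangent lines at 0. The same then holds in lower
degrees, since we can multiply by a power of a coordinate. There are 120
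monomials of degree 7 in 4 variables, and the determinant of their values at
120 vectors is not identically zero. Hence any bundle containing 120 circles
with directions in general position is ample.

Let $\Sc$ be an ample rectifiable bundle. Composing a rectifying
diffeomorphism with an affine map, we can make it fix 0 and have the identity
differential there. Its inverse
$$\Phi(x)=x+\Phi_2(x)+\Phi_3(x)+\Phi_4(x)+o(|x|^4)$$
takes the germ of the tangent line of each circle from $\Sc$ into this circle.
Here $\Phi_k$ is a homogeneous polynomial map of degree $k$.

\begin{prop}
\label{rel}
The following relations hold for all $x\in\H$:
\begin{eqnarray}
|x|^2\Im(\Phi_3\bar x)&=&2(x,\Phi_2)\Im(\Phi_2\bar x),\label{r3}\\
|x|^2\Im(\Phi_4\bar x)&=&\left(|\Phi_2|^2+2(x,\Phi_3)\right)\Im(\Phi_2\bar x).
\label{r4}
\end{eqnarray}
\end{prop}

\proof Take a circle from $\Sc$, with $x$ and $a$ as in Lemma \ref{circle}.
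Substitute $p=\Phi(tx)$ into its equation. The coefficients of $t^2$, $t^3$
and $t^4$ give
\begin{equation}
\label{r2}
\Im(\Phi_2\bar x)=|x|^2a,
\end{equation}
$$\Im(\Phi_3\bar x)=2(x,\Phi_2)a,\qquad
\Im(\Phi_4\bar x)=\left(|\Phi_2|^2+2(x,\Phi_3)\right)a.$$
Eliminating $a$, we get (\ref{r3}) and (\ref{r4}) on all tangent lines of the
bundle. The components of these relations are homogeneous of degrees 6 and 7.
Since $\Sc$ is ample, they hold identically. $\Box$

\section{Quaternionic polynomials}

By a {\em polynomial} we mean a polynomial with quaternionic coefficients in
the 4 real coordinates of $x$. Write $U\equiv V$ if all 4 components of $U-V$
are divisible by $|x|^2$. Such congruences can be multiplied by polynomials on
either side.

The form $|x|^2$ vanishes on no real hyperplane, so it has no real linear
factor. It is therefore prime in the ring of real polynomials. Applying this
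to components, we obtain the {\em cancellation rule}: if $f$ is a real
polynomial, $fU\equiv 0$ and $U\not\equiv 0$, then $f\equiv 0$.

\begin{lemma}
\label{im}
If $y$ is a polynomial and $\Im(y\bar x)\equiv 0$, then $(x,y)\equiv 0$ and
$y\bar x\equiv 0$.
\end{lemma}

\proof Multiply $y\bar x=(x,y)+\Im(y\bar x)$ by $x$ on the right:
\begin{equation}
\label{proj}
|x|^2y=(x,y)x+\Im(y\bar x)x.
\end{equation}
Thus $(x,y)x\equiv 0$, and we can cancel $x$. $\Box$

The next lemma is the source of the alternative between left and right.

\begin{lemma}
\label{lr}
If $y$ is a polynomial and $(x,y)\equiv|y|^2\equiv 0$, then
$y\bar x\equiv 0$ or $\bar xy\equiv 0$.
\end{lemma}

\proof Let $c\in\H$. The number $2(\bar xy,c)=\bar yxc+\bar c\bar xy$ is real,
so we can insert it between $y$ and $\bar x$. Using
$\bar xy=2(x,y)-\bar yx$, we get
\begin{eqnarray*}
2(\bar xy,c)\,y\bar x&=&y(\bar yxc+\bar c\bar xy)\bar x\\
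&=&|y|^2\,xc\bar x+2(x,y)\,y\bar c\bar x-|x|^2\,y\bar c\bar y\ \equiv\ 0.
\end{eqnarray*}
If $y\bar x\not\equiv 0$, then cancellation gives $(\bar xy,c)\equiv 0$. For
$c=1,i,j,k$, these are the components of $\bar xy$. $\Box$

\section{The rectification theorem}

\begin{thm}[Timorin]
\label{main}
Let $\Sc$ be a rectifiable simple bundle of circles in $\R^4$. Suppose that
$\Sc$ is ample, e.g., that it contains 120 circles in general position. Then
there is an $\R$-linear map $A:\H\to\Im\H$ such that one of the
transformations
$$T(x)=(1-A(x))^{-1}x,\qquad T(x)=x(1-A(x))^{-1}$$
takes the tangent line at 0 of every circle from $\Sc$ into this circle.
The germ of $T$ at 0 is invertible, and $T^{-1}$ rectifies $\Sc$.
\end{thm}

Let $\Phi$ be as in Section 1.

\begin{lemma}
\label{jet}
We have $\Phi_2\bar x\equiv 0$ or $\bar x\Phi_2\equiv 0$.
\end{lemma}

\proof Suppose that $\Phi_2\bar x\not\equiv 0$. Then
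$\Im(\Phi_2\bar x)\not\equiv 0$ by Lemma \ref{im}. Cancelling this factor in
(\ref{r3}) and (\ref{r4}), we obtain
$$(x,\Phi_2)\equiv 0,\qquad |\Phi_2|^2+2(x,\Phi_3)\equiv 0.$$
Write $2(x,\Phi_2)=\lambda|x|^2$ with a real polynomial $\lambda$. Then
(\ref{r3}) becomes $\Im((\Phi_3-\lambda\Phi_2)\bar x)=0$, and Lemma \ref{im}
gives $(x,\Phi_3)\equiv\lambda\cdot(x,\Phi_2)\equiv 0$. Hence
$|\Phi_2|^2\equiv 0$. By Lemma \ref{lr}, we have $\bar x\Phi_2\equiv 0$.
$\Box$

{\sc Proof of Theorem \ref{main}.}
The polynomials in Lemma \ref{jet} are homogeneous of degree 3. So at least
one of the formulas
$$A(x)=\frac{\Im(\Phi_2\bar x)}{|x|^2},\qquad
A(x)=\frac{\Im(\bar x\Phi_2)}{|x|^2}$$
defines a linear map. Put $T(x)=(1-A(x))^{-1}x$ in the first case and
$T(x)=x(1-A(x))^{-1}$ in the second.

Take any circle $S$ from $\Sc$, with $x$ and $a$ as in Lemma \ref{circle}.
In the first case, (\ref{r2}) says that $A(x)=a$. In the second case, it says
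that $A(x)=x^{-1}ax$, because $\bar x\Phi_2=x^{-1}(\Phi_2\bar x)x$. In both
cases
$$T(tx)=(1-ta)^{-1}tx,$$
and this point lies on $S$ by Lemma \ref{circle}. Since $d_0T=id$, the map $T$
is a local diffeomorphism taking the germ of the line $\R x$ onto the germ of
$S$. $\Box$

\medskip

The proof is complete. We conclude with three remarks.

{\sc Remark 1.} The identification of $\R^4$ with $\H$ was arbitrary, so the
theorem holds for every quaternionic structure compatible with the metric. The
class of maps $T$ is also the same for all of them. Indeed, every linear
isometry of $\H$ has the form $x\mapsto uxv$ or $x\mapsto u\bar xv$ with
$|u|=|v|=1$ (see \cite{CS}). Conjugation by $g(x)=uxv$ replaces $A(x)$ with
$uA(g^{-1}x)u^{-1}$ in a left transformation, and with $v^{-1}A(g^{-1}x)v$ in
a right one. Conjugation by $x\mapsto\bar x$ interchanges left and right
transformations.

{\sc Remark 2.} Degree 7 in the definition of an ample bundle can be lowered
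to 6, so 84 circles in general position suffice. Indeed, relation (\ref{r4})
is needed only after (\ref{r3}) has given $2(x,\Phi_2)=\lambda|x|^2$. Multiply
(\ref{r4}) by $x/|x|^2$ on the right and use (\ref{proj}). At each $x\ne 0$,
we get the equivalent relation
$$|x|^2\Phi_4-(x,\Phi_4)x=
\left(|\Phi_2|^2+2(x,\Phi_3)\right)\left(\Phi_2-\lambda x/2\right),$$
which has degree 6.

{\sc Remark 3.} The same argument applies to bundles in $\R^3=\Im\H$, where
$|x|^2$ is still prime. There
$\Im(\Phi_2\bar x)=x\times\Phi_2=-\Im(\bar x\Phi_2)$, so both alternatives
give $x\times\Phi_2=|x|^2A(x)$ with $A$ linear. Since $(A(x),x)=0$, we have
$A(x)=x\times b$ for some vector $b$. The circles have equations
$x\times p=|p|^2\,x\times b$. They all pass through $b/|b|^2$, or are lines
if $b=0$. This is Izadi's theorem. By Remark 2, it holds for 28 circles in
general position, compared with 54 in \cite{Iz}.

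\end{document}
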